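\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\dep}{{\rm dp}}
\newcommand{\Neg}{{\rm Neg}}
\newcommand{\nneg}{{\rm neg}}
\newcommand{\sgn}{{\rm sign}}

\begin{document}

\title[A short proof of the depth formulas]{A short proof of the depth formulas in classical Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coxeter groups, signed permutations, reflections, depth, displacement.}

\begin{abstract}
Petersen and Tenner defined the depth of an element of a Coxeter group as the least cost of writing it as a product of reflections. Bagno, Biagioli, Novick, and Woo found formulas for depth in types B and D and showed that the least cost is attained by a reduced factorization. We give a short proof of these theorems that treats both types at once. The upper bound comes from one sorting rule, applied to the largest misplaced entry. The lower bound comes from moving the entries along a line and counting the detours that parity forces on them.
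\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a Coxeter system $(W,S)$. The {\bf length} $\ell_S(w)$ of $w\in W$ is the least number of elements of $S$ with product $w$, and the set $T$ of {\bf reflections} consists of the conjugates of elements of $S$. Petersen and Tenner~\cite{PT} charge each reflection the depth of its positive root, and they call the cost of a cheapest factorization of $w$ into reflections the {\bf depth} of $w$. As they show in \cite[\S 2.1]{PT}, this amounts to
\begin{equation}\label{eq:deft}
\dep(t)=\frac{\ell_S(t)+1}{2}\quad\text{for } t\in T
\end{equation}
and
\begin{equation}\label{eq:defw}
\dep(w)=\min\Big\{\sum_{j=1}^r\dep(t_j)\ \Big|\ w=t_1\cdots t_r,\ t_j\in T\Big\}.
\end{equation}
For the symmetric group they prove that $\dep(w)=\frac12\sum_i|w(i)-i|$, which is half of the total displacement studied by Diaconis and Graham~\cite{DG}.

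Bagno, Biagioli, Novick, and Woo~\cite{BBNW} settled the groups $B_n$ and $D_n$. (Type B was announced in~\cite{BBN}.) For each family they obtain the following:
\begin{itemize}
\item A formula for depth, in which a displacement term is corrected by a statistic they call oddness.
\item A factorization $w=t_1\cdots t_r$ that attains the minimum in \eqref{eq:defw} and is {\bf reduced}, meaning that $\ell_S(w)=\sum_j\ell_S(t_j)$.
\end{itemize}
We know of no other proof of these results. Lewis and Tenner~\cite{LT} later gave a short argument for a different cost function in types A, B, $\widetilde{\rm A}$, and $\widetilde{\rm C}$, where their formula has no correction term. In type D, where oddness does appear, they rely on both the formula and the algorithm of~\cite{BBNW}.

In this paper we prove the two results above, for both families, using only \eqref{eq:deft}, \eqref{eq:defw}, and the standard descriptions of reflections and length. The proof is simpler than that of~\cite{BBNW} in three ways. First, once the integers $\pm1,\ldots,\pm n$ are suitably placed on a line, the two formulas become one, and a single argument proves it. Second, the lower bound in~\cite{BBNW} is obtained by estimating the effect of an arbitrary reflection on the formula, which takes more than twenty subcases over the two types. We replace this by one count made on a whole factorization. Finally, the algorithms of~\cite{BBNW} run block by block in alternating phases, and their analysis must describe the permutation reached after each phase. Our rule applies to every $w\neq e$, so only a single move has to be analyzed.

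Several ingredients come from earlier work. The plan of sorting by right multiplication is that of~\cite{BBNW}, and our moves are adapted from theirs. In particular, the idea of exchanging the largest misplaced entry with the smallest entry to its right is theirs. Bounding cost below by displacement goes back to~\cite{PT}. Lewis and Tenner \cite[\S 3.1]{LT} extend that bound to signed permutations, work with positive and negative positions together, and isolate the condition $w(q)\le p<q\le w(p)$ under which a reflection wastes no displacement. For unsigned permutations with costs given by a tree metric, the excess of cost over displacement was studied by Farnoud, Su, Puleo, and Milenkovic~\cite{FSPM}.

Section~\ref{sec:def} fixes notation and states the theorems, and Section~\ref{sec:proof} proves them. Section~\ref{sec:coin} recalls how they determine when depth equals length. Section~\ref{sec:open} contains a remark and a question.

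\section{Definitions, Conventions, and Main Results}\label{sec:def}

We follow \cite[\S 8.1--8.2]{BB}. Write $[k]:=\{1,\ldots,k\}$ and $\pm[k]:=\{\pm1,\ldots,\pm k\}$, both empty when $k=0$, and write $\bar a$ for $-a$.

\subsection{Type B}
The group $B_n$ consists of the permutations $w$ of $\pm[n]$ satisfying $w(-a)=-w(a)$, multiplied by composition. We call any $a\in\pm[n]$ a {\bf position} and $w(a)$ the {\bf entry} in that position, and we display $w$ by its window $[w(1),\ldots,w(n)]$. The Coxeter generators are $s_0^B:=(-1,1)$ and $s_i:=(i,i+1)(-i,-i-1)$ for $i\in[n-1]$. Put $\Neg(w):=\{i\in[n]\mid w(i)<0\}$ and $\nneg(w):=\#\Neg(w)$.

\begin{defn}
An integer $k$ with $0\le k\le n$ is a {\bf cut} of $w\in B_n$ if $w$ maps $\pm[k]$ to itself. The cut is {\bf even} or {\bf odd} according to the number of negative entries among $w(1),\ldots,w(k)$. If $k<k'$ are consecutive cuts, then $w(k+1),\ldots,w(k')$ is a {\bf block} of $w$. The block is {\bf odd} if it has an odd number of negative entries, that is, if one of the cuts $k,k'$ is even and the other is odd. The {\bf B-oddness} $o^B(w)$ is the number of odd blocks.
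\end{defn}

The parity of a cut always refers to this count of signs, and not to the integer $k$. Up to relabeling, the blocks are the indecomposable direct summands of $w$ used in~\cite{BBNW}.

\begin{thm}[{\cite[Theorem 2.3]{BBNW}}]\label{thm:B}
For every $w\in B_n$,
\begin{equation}\label{eq:B}
\dep(w)=\sum_{\{i\in[n]\mid w(i)>i\}}(w(i)-i)+\sum_{i\in\Neg(w)}|w(i)|+\frac{o^B(w)-\nneg(w)}{2}.
\end{equation}
\end{thm}

\subsection{Type D}
For $n\ge2$, the group $D_n$ consists of those $w\in B_n$ with $\nneg(w)$ even. Its Coxeter generators are $s_0^D:=(1,-2)(-1,2)$ and $s_1,\ldots,s_{n-1}$, and length and depth in $D_n$ are taken with respect to these.

\begin{defn}
The {\bf D-oddness} $o^D(w)$ of $w\in D_n$ is the number of odd cuts of $w$.
\end{defn}

In~\cite{BBNW}, $o^D(w)$ is the number of blocks minus the number of type D blocks. The latter are the pieces obtained by dividing the window at its even cuts only, so the two definitions agree.

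\begin{thm}[{\cite[Theorem 2.9]{BBNW}}]\label{thm:D}
For every $w\in D_n$,
\begin{equation}\label{eq:D}
\dep(w)=\sum_{\{i\in[n]\mid w(i)>i\}}(w(i)-i)+\sum_{i\in\Neg(w)}|w(i)|+o^D(w)-\nneg(w).
\end{equation}
\end{thm}

For example, $w=[\bar2,1,\bar4,3]$ has the even cuts $0$ and $4$ and the odd cut $2$. Thus $o^B(w)=2$ and $o^D(w)=1$, and $w$ has depth $6$ in $B_4$ and depth $5$ in $D_4$.

\begin{thm}[{\cite[Theorems 2.7 and 2.13]{BBNW}}]\label{thm:red}
Every element $w$ of $B_n$ or of $D_n$ has a factorization $w=t_1\cdots t_r$ into reflections of that group with $\dep(w)=\sum_j\dep(t_j)$ and $\ell_S(w)=\sum_j\ell_S(t_j)$.
\end{thm}

\section{Realizing depth in types B and D}\label{sec:proof}

Throughout this section, $(W,\varepsilon,o)$ stands for either $(B_n,\frac12,o^B)$ or $(D_n,1,o^D)$. Place each position $a$ at the real number
$$x_a:=a-\varepsilon\,\sgn(a).$$
Then $x_a$ is weakly increasing in $a$, $x_{-a}=-x_a$, and $x_{k+1}-x_k=1$ for $k\in[n-1]$. Define
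$$h(w):=\frac12\sum_{i\in[n]}|x_{w(i)}-x_i|\qquad\text{and}\qquad d(w):=h(w)+\varepsilon\,o(w).$$
The summand is unchanged when $i$ is replaced by $-i$. We may therefore sum over any {\bf transversal}, that is, any set containing exactly one of $i$ and $-i$ for each $i\in[n]$.

\begin{lem}\label{lem:formula}
The number $d(w)$ is the right side of \eqref{eq:B} in type B and of \eqref{eq:D} in type D.
\end{lem}

\begin{proof}
Add $\frac12\sum_{i\in[n]}(|x_{w(i)}|-x_i)=0$ to $h(w)$, term by term. The $i$-th term becomes $w(i)-i$ if $w(i)>i$, zero if $0<w(i)\le i$, and $|w(i)|-\varepsilon$ if $w(i)<0$.
\end{proof}

Our goal is thus to show that $\dep(w)=d(w)$.

\subsection{Reflections, length, and depth}
We use two facts from \cite[\S 8.1--8.2]{BB}. First, the reflections of $W$ are the {\bf swaps}
$$t_{pq}:=(p,q)(-p,-q)\qquad(p,q\in\pm[n],\ p<q,\ q\ne-p)$$
and, in type B only, the {\bf sign changes} $t_{\bar ii}:=(-i,i)$ for $i\in[n]$.

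Second, length counts inversions. By a {\bf pair} we mean a set $\{a,b\}$ of two positions, identified with $\{-a,-b\}$; in type D the sets $\{a,-a\}$ are excluded. A pair is an {\bf inversion} of $w$ if $w$ reverses its order. Then $\ell_S(w)$ is the number of inversions of $w$.

\begin{lem}\label{lem:refl}
The reflections have the following inversions and depths.
\begin{enumerate}
\item The inversions of a swap $t=t_{pq}$ are $\{p,q\}$; the pairs $\{p,a\}$ and $\{a,q\}$ for each position $a\neq-p,-q$ with $p<a<q$; and, in type B when $p<0<q$, the pairs $\{p,-p\}$ and $\{q,-q\}$. We have $\dep(t)=x_q-x_p=h(t)$.
\item The inversions of a sign change $t=t_{\bar ii}$ are the pairs $\{a,i\}$ with $-i\le a<i$. We have $\dep(t)=i=h(t)+\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A pair of fixed points of $t$ is not an inversion. A pair with exactly one fixed point is uniquely of the form $\{p,a\}$ or $\{a,q\}$, and it is an inversion exactly when $p<a<q$. Of the remaining pairs, $\{p,q\}$ is an inversion, $\{p,-q\}$ is not, and $\{p,-p\}$ and $\{q,-q\}$ are reversed exactly when $p<0<q$.

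If $p$ and $q$ have the same sign, there are $q-p-1$ choices of $a$, and \eqref{eq:deft} gives $\dep(t)=q-p$. If $p<0<q$, we must omit $0$ and exactly one of $-p,-q$. This leaves $q-p-3$ choices, and $\dep(t)=q-p-2\varepsilon$. In both cases $\dep(t)=x_q-x_p=h(t)$.

(2) An inversion contains $i$ or $-i$, so it is uniquely of the form $\{a,i\}$, and such a pair is reversed exactly when $-i\le a<i$. Hence $\ell_S(t)=2i-1$, while $h(t)=x_i=i-\frac12$.
\end{proof}

\begin{obs}\label{obs:cut}
Fix $k$. The elements of $W$ having $k$ as a cut form a subgroup. On this subgroup the parity of the cut is a homomorphism to $\mathbb Z/2\mathbb Z$, since $\prod_{i\in[k]}\sgn(w(i))$ is multiplicative in $w$. A swap $t_{pq}$ has the cut $k$ exactly when $|p|$ and $|q|$ are both at most $k$ or both greater than $k$, and the cut is then even. A sign change $t_{\bar ii}$ always has the cut $k$, which is odd exactly when $i\le k$.
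\end{obs}

\subsection{Algorithm for realizing depth}
Multiplying $w$ on the right by $t_{pq}$ exchanges the entries in positions $p$ and $q$, and also those in positions $-p$ and $-q$. We sort $w$ by such multiplications.

\begin{alg}\label{alg}
Given $w\neq e$, let $m$ be the largest position not fixed by $w$, and put
$$p:=w^{-1}(m),\qquad Q:=\{a\in\pm[n]\mid a>p,\ a\ne-p\}.$$
Note that $m$ is a cut of $w$ and that $-m\le p<m$. Choose a reflection $t$ as follows.
\begin{enumerate}
\item If $w(a)\le p$ for some $a\in Q$, take $t=t_{pq}$, where $q\in Q$ is the position with $w(q)$ smallest.
\item Otherwise put $i:=-p$, and take $t=t_{\bar ii}$ in type B and $t=s_{i-1}$ in type D.
\end{enumerate}
Replace $w$ by $wt$, and repeat until the identity is reached.
\end{alg}

Lemma~\ref{lem:step2} will show that the reflection in Step 2 exists.

\begin{exa}
Take $w=[\bar2,1,\bar4,3]$. Writing the depth of each reflection under its arrow, the algorithm in $B_4$ gives
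$$[\bar2,1,\bar4,3]\xrightarrow[3]{t_{\bar33}}[\bar2,1,4,3]\xrightarrow[1]{t_{34}}[\bar2,1,3,4]\xrightarrow[1]{t_{\bar11}}[2,1,3,4]\xrightarrow[1]{t_{12}}e,$$
where the first and third moves come from Step 2. In $D_4$ it gives
$$[\bar2,1,\bar4,3]\xrightarrow[1]{s_2}[\bar2,\bar4,1,3]\xrightarrow[1]{t_{\bar21}}[4,2,1,3]\xrightarrow[2]{t_{13}}[1,2,4,3]\xrightarrow[1]{t_{34}}e,$$
where only the first move comes from Step 2. The total costs are $6$ and $5$.
\end{exa}

\begin{lem}\label{lem:step1}
If $t$ is chosen in Step 1, then $d(wt)=d(w)-\dep(t)$.
\end{lem}

\begin{proof}
Since $w(q)\le p<q$, the position $q$ is not fixed, so
$$w(q)\le p<q\le m=w(p).$$
Compute $2h$ over a transversal containing $p$ and $q$. In passing from $w$ to $wt$, the terms $x_m-x_p$ and $x_q-x_{w(q)}$ are replaced by $x_m-x_q$ and $x_p-x_{w(q)}$. Hence $h$ drops by $x_q-x_p=\dep(t)$.

It remains to show that $o(wt)=o(w)$. If $k$ is a cut of $t$, then by Observation~\ref{obs:cut} it is a cut of both or neither of $w$ and $wt$, with the same parity in both. Any other $k$ is less than $m$ and satisfies
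$$|p|\le k<q\qquad\text{or}\qquad |q|\le k<-p.$$
Such a $k$ is not a cut of $w$, because $w(p)=m>k$ in the first case and $w(q)\le p<-k$ in the second.

Suppose that such a $k$ is a cut of $wt$. As $wt(q)=m>k$, we are in the first case, and so $w(q)=wt(p)\ge-k$. Every position $a>k$ lies in $Q$, and $wt(a)$ is either $w(a)$ or $m$. By the choice of $q$, we get $wt(a)\ge w(q)\ge-k$. But $|wt(a)|>k$, so $wt(a)>0$. Therefore all cuts of $wt$ from $k$ through $n$ have the same parity.

Thus $wt$ keeps all the cuts of $w$ with their parities, and each new cut lies in the final run of cuts having the parity of the cut $n$. Such cuts do not affect the number of changes of parity, which is $o^B$. In type D they are even, so they do not affect $o^D$.
\end{proof}

\begin{lem}\label{lem:step2}
If Step 1 does not apply, then the reflection $t$ in Step 2 is defined, and $d(wt)=d(w)-\dep(t)$.
\end{lem}

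\begin{proof}
Here $w(a)>p$ for all $a\in Q$. If $p$ were positive, then $w$ would permute $Q=\{p+1,\ldots,n\}$, contrary to $w(p)=m\in Q$. So $i=-p$ lies in $[m]$, and $w(i)=-m$. For $|a|<i$, both $a$ and $-a$ are in $Q$, so $|w(a)|<i$. Hence $i-1$ is a cut. For $a>i$ we now have $|w(a)|\ge i$ and $w(a)>-i$, so $w(a)>0$. Thus $w(i)$ is the only negative entry among $w(i),\ldots,w(n)$.

In type B, it follows that the block beginning at position $i$ is odd. The sign change $t_{\bar ii}$ preserves the set of cuts and alters the signs only in this block, so $o^B$ drops by $1$. It replaces the term $x_m+x_i$ of $2h$ by $x_m-x_i$. Hence $d$ drops by $x_i+\frac12=i=\dep(t)$.

In type D, it follows that the cut $i-1$ is odd, and in particular $i\ge2$. The swap $s_{i-1}$ replaces the terms $x_{i-1}-x_{w(i-1)}$ and $x_i+x_m$ of $2h$ by $x_i-x_{w(i-1)}$ and $x_{i-1}+x_m$, so $h$ is unchanged. It destroys the cut $i-1$, since $wt(i-1)=-m$. By Observation~\ref{obs:cut}, it does not otherwise change the cuts or their parities. Hence $d$ drops by $1=\dep(t)$.
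\end{proof}

\begin{prop}\label{prop:upper}
For every $w\in W$, Algorithm~\ref{alg} terminates. The reflections it chooses, read in reverse order, form a factorization $w=t_1\cdots t_r$ with $\sum_j\dep(t_j)=d(w)$.
\end{prop}

\begin{proof}
Each move lowers the nonnegative number $d$ by $\dep(t)\ge1$, and $d(e)=0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:B} and~\ref{thm:D}}
We now show that no factorization is cheaper.

\begin{prop}\label{prop:lower}
If $w=t_1\cdots t_r$ with each $t_j$ a reflection of $W$, then $\sum_j\dep(t_j)\ge d(w)$.
\end{prop}

\begin{proof}
Call a cut of $w$ {\bf broken} if it fails to be a cut of some $t_j$, and let $c$ be the number of broken cuts. The cuts $0$ and $n$ are never broken. We claim that
\begin{equation}\label{eq:detour}
\sum_j h(t_j)\ge h(w)+c.
\end{equation}

For each $i\in[n]$, let a token travel along the real line, visiting in turn the points $x_a$ for
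$$a=i,\quad t_r(i),\quad t_{r-1}t_r(i),\quad\ldots,\quad w(i).$$
At every stage the positions $a$ of the $n$ tokens form a transversal, so together the tokens travel a distance of $2\sum_jh(t_j)$. Going straight to their destinations, they would travel $2h(w)$.

Let $k$ be a broken cut. One of the tokens $1,\ldots,k$ must leave $\pm[k]$, since otherwise $k$ would be a cut of every product $t_j\cdots t_r$, and hence of every $t_j$. This token starts and ends in the interval $[-x_k,x_k]$, because $k$ is a cut of $w$. It therefore crosses one of the open unit intervals $(x_k,x_{k+1})$ and $(-x_{k+1},-x_k)$ at least twice, and neither interval meets its straight route. Different cuts give disjoint intervals, so these detours add up even when the same token makes several of them. The total distance is thus at least $2h(w)+2c$, which proves \eqref{eq:detour}.

In type D all the factors are swaps. By Observation~\ref{obs:cut} every unbroken cut of $w$ is even, so $c\ge o^D(w)$. Lemma~\ref{lem:refl} and \eqref{eq:detour} give
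$$\sum_j\dep(t_j)=\sum_jh(t_j)\ge h(w)+o^D(w)=d(w).$$

In type B, let $f$ be the number of factors that are sign changes. Consider an odd block of $w$, lying between cuts $k<k'$. If neither cut is broken, then by Observation~\ref{obs:cut} the two cuts have different parities in some factor, and this factor must be a sign change $t_{\bar ii}$ with $k<i\le k'$. So every odd block has a broken cut at one end or a sign change inside it. A cut borders at most two blocks, whence $o^B(w)\le2c+f$. Lemma~\ref{lem:refl} and \eqref{eq:detour} give
\[\sum_j\dep(t_j)=\sum_jh(t_j)+\frac f2\ge h(w)+c+\frac f2\ge h(w)+\frac{o^B(w)}2=d(w).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:D}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} show that $\dep(w)=d(w)$. Now apply Lemma~\ref{lem:formula}.
\end{proof}

\subsection{Reducedness of factorization}
The factorization in Proposition~\ref{prop:upper} realizes the depth, so it remains to see that it is reduced.

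\begin{proof}[Proof of Theorem~\ref{thm:red}]
We must show that $\ell_S(wt)=\ell_S(w)-\ell_S(t)$ for each move of the algorithm. The reflection $t$ permutes the pairs, and $wt$ sends $t(a)$ to $w(a)$. So $\{t(a),t(b)\}$ is an inversion of $wt$ if and only if $\{a,b\}$ is an inversion of exactly one of $t$ and $w$. It is therefore enough to check that each inversion of $t$ listed in Lemma~\ref{lem:refl} is an inversion of $w$.

In Step 1, the pairs $\{p,q\}$ and $\{p,a\}$ are inversions of $w$ because $w(p)=m$ is the largest value of $w$ on $\pm[m]$. The pairs $\{a,q\}$ are inversions because $a\in Q$ and $w(q)$ is the smallest value of $w$ on $Q$. If $p<0<q$, then $w(p)>0>p\ge w(q)$, so $w$ also reverses $\{p,-p\}$ and $\{q,-q\}$.

In Step 2, in either type, each inversion of $t$ has the form $\{a,i\}$ with $-i\le a<i$. It is an inversion of $w$ because $w(i)=-m$ is the smallest value of $w$ on $\pm[m]$.
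\end{proof}

\section{Coincidence of length and depth}\label{sec:coin}

For completeness we recall the main application of Theorem~\ref{thm:red}; both the statement and the deduction are from \cite[\S 5.1]{BBNW}. An element is {\bf short-braid-avoiding} if none of its reduced expressions contains three consecutive letters $ss's$ with $s,s'\in S$.

\begin{cor}
An element $w$ of $B_n$ or $D_n$ satisfies $\dep(w)=\ell_S(w)$ exactly when it is short-braid-avoiding.
\end{cor}

\begin{proof}
A reduced expression is a factorization of cost $\ell_S(w)$. If it contains $ss's$, then treating these letters as one reflection of depth $2$ lowers the cost. Conversely, if $\dep(w)<\ell_S(w)$, then some factor $t_j$ in Theorem~\ref{thm:red} is not in $S$. Every reflection has a palindromic reduced expression \cite[Chapter 1, Exercise 10]{BB}. The middle three letters of such an expression for $t_j$ have the form $ss's$, and they occur consecutively in a reduced expression for $w$.
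\end{proof}

\section{Open questions and further remarks}\label{sec:open}

In type D, the proofs of Propositions~\ref{prop:upper} and~\ref{prop:lower} use only that a swap $t$ costs $h(t)$, together with the three properties of the points $x_a$ listed at the start of Section~\ref{sec:proof}. We may therefore take $x_a=a$ instead, keeping $d=h+o^D$. It follows that if $t_{pq}$ costs $q-p$, then the cheapest factorization of $w\in D_n$ costs
$$\frac12\sum_{i\in[n]}|w(i)-i|+o^D(w).$$
This is the type D theorem of Lewis and Tenner \cite[\S 3.2]{LT}, now proved without appeal to~\cite{BBNW}.

Formulas for depth in the classical affine groups are asked for in \cite[\S 6]{BBNW}, and an analogue of the last formula in type $\widetilde{\rm B}$ is conjectured in \cite[\S 4.2]{LT}. Algorithm~\ref{alg} does not apply to these groups, since an affine permutation has no largest misplaced entry.

\begin{que}
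Is there a sorting rule for the classical affine groups whose cost can be matched by a count of detours, as in Proposition~\ref{prop:lower}?
\end{que}

\end{document}
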